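# A one-paragraph proof that unique subgame stability implies weak acyclicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fabrikant, Jaggard and Schapira proved that if every subgame of a finite game has a unique pure Nash equilibrium, then from every profile some sequence of best responses reaches the equilibrium. We give a proof with no induction, no case distinction and no auxiliary lemma. It also yields a stronger conclusion: if the mover is always the lowest-numbered player who can improve, then play reaches the equilibrium, whichever improvements the players choose.

## 1. The theorem

A finite game $\Gamma$ has players $1,\dots,n$, nonempty finite strategy sets $S_i$, and payoff functions $u_i\colon S\to\mathbb R$, where $S=S_1\times\dots\times S_n$ is the set of *profiles*. A *subgame* is the restriction of $\Gamma$ to a set $T_1\times\dots\times T_n$ with $\emptyset\ne T_i\subseteq S_i$. We identify a subgame with its set of profiles.

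An *improvement* by player $i$ is a move $s\to s'$ that changes only coordinate $i$ and has $u_i(s')>u_i(s)$. It is a *best-response improvement* if, in addition, $s'_i$ maximizes $u_i(\cdot,s_{-i})$ over $S_i$. An *equilibrium* of a subgame is a profile of that subgame from which no improvement leads to another profile of that subgame. A game is *weakly acyclic under best response* if from every profile some finite sequence of best-response improvements leads to an equilibrium.

**Theorem A** (Fabrikant, Jaggard and Schapira [3]). *If every subgame of a finite game $\Gamma$ has exactly one equilibrium, then $\Gamma$ and all its subgames are weakly acyclic under best response.*

Call an improvement $s\to s'$ a *priority move* if it is made by the lowest-numbered player who has an improvement at $s$. We prove the following stronger statement.

**Theorem B.** *If every subgame of a finite game $\Gamma$ has exactly one equilibrium, then there is no cycle of priority moves.*

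## 2. The proof

**Proof of Theorem B.** Suppose that $C$ is a cycle of priority moves. Let $k$ be the highest-numbered player who moves in $C$, and let $T$ be the set of strategies she uses in $C$. Each player $j>k$ uses a single strategy $c_j$ throughout $C$. Let $t$ be the equilibrium of

$$G=S_1\times\dots\times S_{k-1}\times T\times\{c_{k+1}\}\times\dots\times\{c_n\}.$$

Since $C$ is a cycle in which $k$ moves, she abandons each strategy in $T$ at some point. Let $s\to s'$ be a move of $C$ in which she abandons $t_k$. As this is a priority move, none of the players $1,\dots,k-1$ can improve at $s$. So $s$ and $t$ are both equilibria of

$$H=S_1\times\dots\times S_{k-1}\times\{t_k\}\times\{c_{k+1}\}\times\dots\times\{c_n\},$$

and hence $s=t$. But $s\to s'$ is an improvement within $G$, and $t$ is an equilibrium of $G$. This is a contradiction. ∎

**Proof of Theorem A.** From any profile, repeatedly let the lowest-numbered player who can improve switch to a best response. By Theorem B no profile recurs, so the process stops, necessarily at an equilibrium. The same applies to each subgame, since subgames inherit the hypothesis. ∎

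This is the whole proof. It depends on nothing below.

## 3. Previous work and what is new

### Previous results

Takahashi and Yamamori [11] showed that for two players the mere existence of an equilibrium in every subgame implies weak acyclicity under best response, and that this fails for three players. Theorem A, which holds for any number of players, is the main result of [3].

The simplest earlier proof of Theorem A that I know is the original one. Apt and Simon [1] and, in 2026, Milchtaich [7] quote the theorem without reproving it. Iimura [6] gives a generalization for use with unilaterally competitive games. I have seen only the abstract of that paper and do not compare proofs with it.

The difficulty in Theorem A lies in the words "under best response". If arbitrary improvements are allowed, the statement is immediate. Let $e$ be the equilibrium of $\Gamma$ and let $s\neq e$. Then $e$ is the only equilibrium of $\prod_i\{s_i,e_i\}$, so at $s$ some player $i$ gains by switching to $e_i$, which brings the profile closer to $e$. That switch, however, need not be a best response in $\Gamma$.

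The proof in [3] obtains best responses as follows.

1. A lemma, proved by induction on path length, concerns the subgame spanned by all profiles reachable from $s$ by best responses. It shows that best-response paths from $s$ in this subgame are also best-response paths in the ambient game.
2. A second induction runs over all subgames and splits into two cases.
3. If the spanned subgame contains the ambient equilibrium, one player is frozen at her equilibrium strategy. The induction hypothesis supplies a path in the resulting subgame, which is lifted to the ambient game.
4. If it does not, the induction hypothesis is applied to the spanned subgame, and the lemma gives a contradiction.

### What is new

**A simpler proof.** Section 2 uses neither induction, and it has no reachable set, lifting lemma or case split. It invokes the hypothesis exactly twice: for existence in $G$ and for uniqueness in $H$. The reason for the saving is that the priority rule restricts only *who* moves. We may therefore take every move to be a best response in $\Gamma$ from the start, and no path has to be transferred from one game to another.

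**A stronger conclusion.** The path is given by an explicit rule that needs no memory and no knowledge of the equilibrium. The rule works for every numbering of the players and every choice of improvements. In the terminology of [1], the game respects every *local scheduler*. In the classification of [1], respecting even one local scheduler is strictly stronger than weak acyclicity under best response.

### Sources of the ideas

The method comes from pivoting theory. The priority rule is Murty's least-index rule for linear complementarity problems [8]. Examining the largest index that changes in a supposed cycle is the device in Bland's anti-cycling proof for the simplex method [2].

Under the hypothesis of Theorem A, the improvement graph is a *unique sink orientation of a grid* in the sense of Gärtner, Morris and Rüst [5]. When every player has two strategies, it is a unique sink orientation of a cube [9, 10]. In that case Theorem B is the known finiteness of Murty's rule on such orientations (see [4]), and I claim no novelty for it. In that case, too, every improvement is a best response, so the difficulty described above does not arise. Comparing the equilibria of $G$ and $H$ is related to the inherited orientations of [5, 10].

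The contribution here is the direct argument for arbitrary finite strategy sets, together with the observation that it proves Theorem A at full strength. No result of the cited papers is used.

## 4. Two complements

### The hypothesis can be weakened

The proof looks only at subgames of the form

$$G(k,T,c)=S_1\times\dots\times S_{k-1}\times T\times\{c_{k+1}\}\times\dots\times\{c_n\},$$

where $1\le k\le n$, $\emptyset\neq T\subseteq S_k$ and $c_j\in S_j$. It uses uniqueness only when $|T|=1$. Taking $t$ to be any equilibrium of $G$, the same words prove the following.

**Proposition.** *Suppose that every subgame $G(k,T,c)$ has an equilibrium, and that this equilibrium is unique when $|T|=1$. Then $\Gamma$ has no cycle of priority moves, and so is weakly acyclic under best response.*

This hypothesis is strictly weaker than that of Theorem A. For example, it holds for the $2\times2$ game in which both players receive $1$ if they match and $0$ otherwise, which has two equilibria. For $n=2$, the uniqueness condition says only that player 1 has a unique best response to each strategy of player 2. The proposition therefore also contains the two-player theorem of [11] for games without ties.

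### The order of moves matters

Theorem B becomes false if priority moves are replaced by arbitrary best-response improvements. The standard cyclic orientation of the 3-cube [9] shows this. Take $S_i=\{0,1\}$ and

$$u_i(s)=s_i\,(1+2s_{i-1}-2s_{i+1}),\qquad i\in\mathbb Z/3\mathbb Z.$$

Then

$$100\to110\to010\to011\to001\to101\to100$$

is a cycle of best-response improvements. Nevertheless, every subgame has exactly one equilibrium:

- The factor in parentheses is odd, so no player is ever indifferent. This settles the subgames in which at least two players are fixed.
- If only player $j$ is fixed, then strategy $1$ is strictly dominant for player $j-1$ when $s_j=0$, and for player $j+1$ when $s_j=1$. The remaining player has a unique best response.
- In the whole game, $111$ is an equilibrium, while $000$ and the six profiles on the cycle are not.
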